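\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CD}{\mathit{CD}}
\newcommand{\FD}{\mathit{FD}}
\newcommand{\Cof}{\mathit{Cof}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Index Sets of Completely Decomposable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Abelian group is \emph{completely decomposable} if it is a direct sum of
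subgroups of $\Q$. Downey and Melnikov showed that the index set and the
isomorphism problem for this class are $\Sigma^0_7$, leaving the exact
complexity open. We show that both are $m$-complete $\Pi^0_6$. The upper
bounds come from computable $\Pi_6$ descriptions, in which a direct summand is
recognized by looking only at subgroups of finite rank. The lower bounds come
from groups of locally constant functions on Cantor space. The completely
decomposable groups also form a complete $\mathbf{\Pi}^0_6$ set in the Borel
hierarchy. For an individual group, it matters whether the description is
computable. Every computable group in the class has a $\Pi_5$ Scott sentence
and a computable $\Pi_6$ Scott sentence, and neither bound can be improved.
\end{abstract}

\section{Introduction}

When a class of algebraic structures has been classified by invariants,
computable structure theory lets us ask how hard the classification is to
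apply. There are two tasks: recognizing the members of the class, and deciding
whether two members are isomorphic. All structures below are countable, with
universe a subset of $\omega$. A structure is \emph{computable} if its atomic
diagram is computable, and an \emph{index} for it is an index for the
characteristic function of the diagram.

Let $K$ be a class closed under isomorphism. Following Goncharov and Knight
\cite{GK}, we measure the first task by the \emph{index set} $I(K)$, which
consists of the indices for members of $K$. We measure the second by the
\emph{isomorphism problem} $E(K)$, which consists of the pairs of indices for
isomorphic members of $K$. We write $I(\A)$ for the index set of the
isomorphism class of $\A$.

We consider the class $\CD$ of countable \emph{completely decomposable}
groups, that is, direct sums of subgroups of $\Q$. Baer \cite{Baer} classified
these groups in 1937. The definition quantifies over decompositions, so on its
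face $I(\CD)$ is only $\Sigma^1_1$. Downey and Melnikov \cite{DM} proved that
every computable member of $\CD$ is $\Delta^0_5$ categorical, and that
$\Delta^0_4$ does not suffice. They went on to show that $I(\CD)$ and $E(\CD)$
are $\Sigma^0_7$. The exact complexity of these two sets was left open. We
prove that \emph{both are $m$-complete $\Pi^0_6$}.

Our method is that of Calvert, Harizanov, Knight, and Miller \cite{CHKM}, who
applied it to vector spaces, Archimedean fields, and Abelian $p$-groups, among
other structures. One looks for a description in $L_{\omega_1\omega}$ of the
simplest possible form. For a single structure, a description is a \emph{Scott
sentence}, one whose countable models are just the copies of the structure. A
computable $\Pi_n$ description makes the index set $\Pi^0_n$, and a matching
completeness result shows that no simpler computable description was
overlooked. We use the following terminology for completeness.

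\begin{dfn}
Let $\Gamma$ be a complexity class. A set of indices, or of pairs of indices,
is \emph{$m$-complete $\Gamma$ within $K$} if it belongs to $\Gamma$, and each
set in $\Gamma$ has an $m$-reduction to it that produces only indices for
members of $K$.
\end{dfn}

To describe $\CD$, we do not assert that a decomposition of the whole group
exists. We say that each finite set lies in a completely decomposable pure
subgroup of finite rank which splits off from every larger subgroup of finite
rank. This is a computable $\Pi_6$ sentence. The proof that it is optimal
rests on the difference between the next two examples.

\begin{ex}
\label{ex1}
Let $a_0,a_1$ be relatively prime positive integers. In the group
$\frac{1}{a_0}\Z\oplus\frac{1}{a_1}\Z$, the element $(1,1)$ generates a direct
summand.
\end{ex}

\begin{ex}
\label{ex2}
Let $P_0,P_1$ be disjoint infinite sets of primes, and let $R_\varepsilon$ be
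generated by the numbers $1/q$ for $q\in P_\varepsilon$. In $R_0\oplus R_1$,
the element $(1,1)$ generates a pure subgroup. This is not a direct summand,
since every homomorphism from $R_\varepsilon$ to $\Z$ is zero.
\end{ex}

We let a $\Pi^0_3$ condition decide which of the two examples is built, and we
make infinitely many such attempts to split the same element. The resulting
group is completely decomposable just when finitely many attempts succeed.
This is a $\Sigma^0_5$ condition, and a direct sum supplies the last
quantifier.

The same groups give sharp results on Scott sentences. Each computable
$\A\in\CD$ has a computable $\Pi_6$ Scott sentence, and for one such $\A$, the
set $I(\A)$ is $m$-complete $\Pi^0_6$ within $\CD$. If we allow noncomputable
sentences, then each member of $\CD$ has a $\Pi_5$ Scott sentence, and some
member has no $\Sigma_5$ Scott sentence. For the class as a whole,
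noncomputable sentences save nothing.

Several earlier results put these in context. For arbitrary torsion-free
Abelian groups, the isomorphism problem is $\Sigma^1_1$ complete \cite{DMo},
and so is the problem of whether a group has any nontrivial direct
decomposition \cite{Riggs}. Riggs also studied complete decomposability in his
thesis \cite{RiggsT}. Coding by sets of prime divisors, and marking summands
by infinite divisibility, are standard devices in this area; see
\cite{Seven}, \cite{DM}, and the survey \cite{Mel}. The description of free
groups in \cite{Free} also proceeds by extending finite pieces of a basis.
Computable structures whose simplest Scott sentences cannot be taken
computable were constructed in \cite{AKM}, \cite{ACH}, and \cite{AGZ}. Our
results show that this happens in Baer's class as well.

Section 2 contains the algebra. We calculate the complexity of $I(\CD)$ in
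Section 3. Section 4 deals with individual groups and the isomorphism problem.

\section{Torsion-free Abelian groups}

\subsection{Preliminaries on direct sums}

From now on, \emph{group} means countable torsion-free Abelian group. We view
a group $G$ as a subgroup of the vector space $\Q\otimes G$, whose dimension
is the \emph{rank} of $G$. A subgroup is \emph{pure} if it is the intersection
of $G$ with a subspace. Direct summands are pure. For a finite tuple $\ov a$,
possibly empty, $[\ov a]$ is the least pure subgroup containing $\ov a$. For
$a\neq0$, the group $[a]$ is isomorphic to
\[
Q(a)=\{r\in\Q: ra\in G\}.
\]
We write $G^{(\omega)}$ for the direct sum of $\omega$ copies of $G$, and
$G[1/p]$ for the group $\{p^{-k}g:k\in\omega,\ g\in G\}$. Along with $\CD$, we
consider the larger class $\FD$ of groups that are direct sums of groups of
finite rank.

We need two classical results. Both are in \cite[\S86]{Fuchs}.

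\begin{thm}[Baer]
\label{baer}
Let $G\in\CD$, and let $R$ have rank $1$. The number of summands isomorphic to
$R$ is the same in all decompositions of $G$ into groups of rank~$1$.
\end{thm}

We denote this number by $r_R(G)$. Clearly, the numbers $r_R(G)$ determine $G$
up to isomorphism.

\begin{thm}[Baer, Kulikov, Kaplansky]
\label{bkk}
A direct summand of a completely decomposable group is completely
decomposable.
\end{thm}

We also use the modular law: if $A\subseteq B\subseteq A\oplus C$, then
$B=A\oplus(B\cap C)$.

\begin{dfn}
A \emph{local summand} of $G$ is a pure subgroup $A$ of finite rank that is a
direct summand of every subgroup $B$ of finite rank with
$A\subseteq B\subseteq G$.
\end{dfn}

By the modular law, $[\ov a]$ is a local summand iff it is a summand of
$[\ov a,\ov b]$ for all $\ov b$, and every direct summand of finite rank is a
local summand. The next lemma adapts the proof of Baer's theorem that
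countable separable groups are completely decomposable \cite[\S87]{Fuchs}.

\begin{lem}
\label{criterion}
Let $G$ be a group.
\begin{enumerate}
\item $G\in\FD$ iff every finite subset of $G$ lies in a local summand.
\item $G\in\CD$ iff every finite subset of $G$ lies in a completely
decomposable local summand.
\item If $G\in\FD$, then every local summand of $G$ is a direct summand.
\end{enumerate}
\end{lem}

\begin{proof}
In 1 and 2, the implications from left to right are witnessed by the finite
partial sums of a decomposition. For the converses, let
$G=\{g_s:s\in\omega\}$ and $A_0=0$. Given $A_s$, choose a local summand
$A_{s+1}$ containing $g_s$ and a maximal independent subset of $A_s$. Since
$A_{s+1}$ is pure, it contains $A_s$. Since $A_s$ is a local summand,
$A_{s+1}=A_s\oplus C_s$ for some $C_s$. Then $G=\bigoplus_sC_s$, so $G\in\FD$.
In 2, we can choose each $A_{s+1}$ in $\CD$. Then each $C_s$ is in $\CD$ by
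Theorem \ref{bkk}, and so is $G$.

For 3, write $G$ as a direct sum of groups of finite rank. A local summand
$A$ has finite rank, so it lies in a finite partial sum $B$. Now $A$ is a
summand of $B$, and $B$ is a summand of $G$.
\end{proof}

\subsection{Groups of locally constant functions}

Fix computable lists of primes $q(n,i,\varepsilon)$ and $p_j$, for
$n,i,j\in\omega$ and $\varepsilon\in\{0,1\}$, with no prime occurring twice.
The primes $p_j$ are saved for Section 4.

\begin{dfn}
A \emph{scheme} is a sequence $(T_n,U_n)_{n\in\omega}$ of pairs of subsets of
$\omega$, where each $T_n$ is either finite or equal to $\omega$. We put
$L_n=T_n-U_n$, and we call $n$ \emph{active} if $L_n$ is infinite.
\end{dfn}

Fix a scheme, and let $\Lambda$ be the ring
\[
\Lambda=\Z\bigl[\,1/q(n,i,\varepsilon): n\in\omega,\ i\in U_n,\
\varepsilon\in\{0,1\}\,\bigr].
\]
For finite $F\subseteq\omega$ and $\sigma\in2^F$, let $R_\sigma$ be the
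$\Lambda$-submodule of $\Q$ generated by $1$ and the numbers
$1/q(n,i,\sigma(n))$, for $n\in F$ and $i\in T_n$. The generators with
$i\in U_n$ are already in $\Lambda$. Write $v_q$ for the $q$-adic valuation.
By partial fractions, $r\in R_\sigma$ iff for each prime $q$ that is not a
unit of $\Lambda$,
\begin{equation}
\label{val}
v_q(r)\geq
\begin{cases}
-1 & \text{if $q=q(n,i,\sigma(n))$ for some $n\in F$ and $i\in L_n$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

Let $V$ be the vector space of locally constant functions from $2^\omega$ to
$\Q$, with its natural computable presentation. Let $\one_\sigma$ be the
characteristic function of $\{x\in2^\omega:x\supseteq\sigma\}$, and let
$\one=\one_\emptyset$. For finite $F$, define
\[
G_F=\bigoplus_{\sigma\in2^F}R_\sigma\one_\sigma\subseteq V.
\]
In particular, $G_\emptyset\cong\Lambda$. Suppose $F\subseteq F'$ and
$\sigma\in2^F$. As $\tau$ ranges over the extensions of $\sigma$ in $2^{F'}$,
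we have $\one_\sigma=\sum_\tau\one_\tau$, and (\ref{val}) gives
$R_\sigma=\bigcap_\tau R_\tau$. Hence $G_F$ consists of the members of
$G_{F'}$ that depend only on the coordinates in $F$. In particular, $G_F$ is a
pure subgroup of $G_{F'}$. For arbitrary $J\subseteq\omega$, let
\[
G_J=\bigcup\{G_F:F\subseteq J,\ F\text{ finite}\}.
\]
Each $G_F$ in this union is pure in $G_J$. Inactive coordinates behave as in
Example~\ref{ex1}, and active ones as in Example \ref{ex2}.

\begin{prop}
\label{dichotomy}
Let $J\subseteq\omega$ be infinite, and let $F$ be the set of its active
elements.
\begin{enumerate}
\item If $F$ is finite, then $G_J\cong G_F^{(\omega)}$, so $G_J\in\CD$.
\item If $F$ is infinite, then $G_J$ is not a direct summand of any member of
$\FD$.
\end{enumerate}
\end{prop}

\begin{proof}
For 1, we first show that if $N$ is finite and $n\notin N$ is inactive, then
\begin{equation}
\label{split}
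G_{N\cup\{n\}}=G_N\oplus C\quad\text{for some }C\cong G_N.
\end{equation}
Let $a_\varepsilon=\prod_{i\in L_n}q(n,i,\varepsilon)$, a finite product.
Since $a_0$ and $a_1$ are relatively prime, there are integers $b_0,b_1$ with
$a_0b_1-a_1b_0=1$. Fix $\sigma\in2^N$, and let $\sigma_\varepsilon$ be its
extension taking $n$ to $\varepsilon$. By (\ref{val}),
$R_{\sigma_\varepsilon}=a_\varepsilon^{-1}R_\sigma$. Put
$f_\varepsilon=a_\varepsilon^{-1}\one_{\sigma_\varepsilon}$. The elements
\[
\one_\sigma=a_0f_0+a_1f_1\quad\text{and}\quad g_\sigma=b_0f_0+b_1f_1
\]
form a basis for $\Z f_0\oplus\Z f_1$. Therefore,
\[
R_{\sigma_0}\one_{\sigma_0}\oplus R_{\sigma_1}\one_{\sigma_1}
=R_\sigma f_0\oplus R_\sigma f_1
=R_\sigma\one_\sigma\oplus R_\sigma g_\sigma.
\]
Summing over $\sigma$, we get (\ref{split}), with
$C=\bigoplus_\sigma R_\sigma g_\sigma$.

Now let $F_s$ consist of $F$ and the first $s$ elements of $J-F$. By
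(\ref{split}) and induction, $G_{F_{s+1}}=G_{F_s}\oplus C_s$, where $C_s$ is a
direct sum of $2^s$ copies of $G_F$. So
$G_J=G_F\oplus\bigoplus_sC_s\cong G_F^{(\omega)}$.

\medskip

For 2, suppose $G_J$ is a summand of $H\in\FD$. Some summand of $H$ of finite
rank contains $\one$. Projecting onto this summand, and then onto $G_J$, we
obtain a homomorphism $\pi:G_J\to G_J$ such that $\pi(\one)=\one$ and the
image of $\pi$ has finite rank. By purity, the image lies in $G_N$ for some
finite $N\subseteq J$.

Choose $n\in F-N$, and let $h_\varepsilon$ be the characteristic function of
$\{x:x(n)=\varepsilon\}$. Write
$\pi(h_\varepsilon)=\sum_{\sigma\in2^N}r_\sigma\one_\sigma$. Let
$q=q(n,i,\varepsilon)$, where $i\in L_n$. Then $h_\varepsilon/q\in G_J$, so
$r_\sigma/q\in R_\sigma$ for all $\sigma\in2^N$. Since $n\notin N$,
(\ref{val}) gives $v_q(r_\sigma)\geq1$. This holds for infinitely many $q$, so
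all $r_\sigma$ are $0$. Thus $\pi(\one)=\pi(h_0)+\pi(h_1)=0$, a contradiction.
\end{proof}

\noindent\textbf{Note}: The definition of $G_J$ uses only positive information
about $T_n$, $U_n$, and $J$. If these sets are uniformly c.e., then $G_J$ is
an infinite c.e.\ subgroup of $V$. Pulling the operations back along a
one-to-one enumeration, we get a computable copy, uniformly. In the same way,
we pass effectively from a nonzero computable group $G$ and a prime $p$ to a
computable copy of $G[1/p]$. We can also form the direct sum of a uniformly
computable sequence of groups. All of this relativizes.

\section{The class of completely decomposable groups}

For computable infinitary formulas, we refer to \cite[Chapter 7]{AK}. We use
two basic facts. First, satisfaction of a computable $\Sigma_n$ (or $\Pi_n$)
formula in a computable structure is $\Sigma^0_n$ (or $\Pi^0_n$), uniformly.
Second, for a $\Sigma^0_n$ set $S$, we can effectively find computable
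$\Sigma_n$ sentences $\langle e\in S\rangle$, built from $\top$ and $\bot$,
such that $\langle e\in S\rangle$ is true iff $e\in S$. The set of indices for
computable groups is $\Pi^0_2$, so it does not affect our bounds.

The set $\Cof=\{n:W_n\text{ is cofinite}\}$ is complete $\Sigma^0_3$, and
$\{n:W_n\text{ is infinite}\}$ is complete $\Pi^0_2$. The reductions may be
taken one-to-one, and these facts relativize (see \cite{Soare}). The
\emph{standard scheme} is given by
\[
T_n=\omega,\qquad U_n=W_n.
\]
In this scheme, $n$ is active iff $n\notin\Cof$.

\begin{thm}
\label{class}
Let $K$ be either $\CD$ or $\FD$.
\begin{enumerate}
\item $K$ is the class of countable models of a computable $\Pi_6$ sentence.
\item $I(K)$ is $m$-complete $\Pi^0_6$ within the class of torsion-free
Abelian groups.
\end{enumerate}
\end{thm}

\begin{proof}
For 1, we write out the conditions in Lemma \ref{criterion}. The relation
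$y\in[\ov x]$ is defined by the computable $\Sigma_1$ formula
\[
\bigvee_{m\geq1}\ \bigvee_{k_1,\ldots,k_n\in\Z}my=k_1x_1+\cdots+k_nx_n.
\]
Let $\Sum(\ov x;\ov z)$ be the conjunction of
\begin{gather*}
(\forall y)\,\bigl((y\in[\ov x]\ \&\ y\in[\ov z])\rightarrow y=0\bigr),\\
(\forall y)\,\bigl(y\in[\ov x,\ov z]\rightarrow
(\exists u,v)\,(u\in[\ov x]\ \&\ v\in[\ov z]\ \&\ y=u+v)\bigr).
\end{gather*}
This is computable $\Pi_2$, and it says that
$[\ov x,\ov z]=[\ov x]\oplus[\ov z]$. Let $\Dec(x_1,\ldots,x_n)$ be the
computable $\Pi_2$ formula
\[
\bigwedge_{1\leq i\leq n}\bigl(x_i\neq0\ \&\ \Sum(x_1,\ldots,x_{i-1};x_i)\bigr).
\]
It says that $[\ov x]$ is the direct sum of the rank $1$ groups $[x_i]$. Next,
let $\Loc(\ov x)$ be
\[
\bigwedge_k(\forall y_1,\ldots,y_k)\bigvee_l(\exists z_1,\ldots,z_l)\,
\bigl(\ov y\subseteq[\ov x,\ov z]\ \&\ \Sum(\ov x;\ov z)\bigr).
\]
This is computable $\Pi_4$. We check that it holds iff $[\ov x]$ is a local
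summand. If $[\ov x,\ov y]=[\ov x]\oplus C$, then $C$ is pure and of finite
rank, so $C=[\ov z]$ for some $\ov z$, and this $\ov z$ is a witness for
$\ov y$. Conversely, given a witness $\ov z$ for $\ov y$, we have
$[\ov x]\subseteq[\ov x,\ov y]\subseteq[\ov x]\oplus[\ov z]$, and the modular
law applies.

Let $\theta$ be the conjunction of the axioms for torsion-free Abelian groups
with
\[
\bigwedge_k(\forall y_1,\ldots,y_k)\bigvee_n(\exists x_1,\ldots,x_n)\,
\bigl(\ov y\subseteq[\ov x]\ \&\ \Dec(\ov x)\ \&\ \Loc(\ov x)\bigr).
\]
Then $\theta$ is computable $\Pi_6$, and by Lemma \ref{criterion}, it
describes $\CD$. Deleting $\Dec(\ov x)$ gives a description of $\FD$.

\medskip

We turn to 2. By 1, $I(K)$ is $\Pi^0_6$. To prove completeness, we use the
standard scheme. Given a $\Pi^0_6$ set $S$, take a $\Sigma^0_5$ relation $S'$
such that $e\in S$ iff $S'(e,k)$ holds for all $k$. Now $S'$ is $\Sigma^0_3$
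relative to $\emptyset''$. By the completeness of $\Cof$ relative to
$\emptyset''$, there is a relation $P$, co-c.e.\ in $\emptyset''$ and hence
$\Pi^0_3$, such that
\[
S'(e,k)\ \text{ iff }\ \{t:P(e,k,t)\}\text{ is finite}.
\]
Take a one-to-one computable function $h$ such that $P(e,k,t)$ holds iff
$h(e,k,t)$ is active. Let
\[
J_{e,k}=\{h(e,k,t):t\in\omega\},\qquad
\C_e=\bigoplus_{k\in\omega}G_{J_{e,k}}.
\]
The groups $\C_e$ have uniformly computable copies. If $e\in S$, then each
$J_{e,k}$ has finitely many active elements, so $\C_e\in\CD$ by Part 1 of
Proposition \ref{dichotomy}. If $e\notin S$, then some $J_{e,k}$ has
infinitely many active elements, so $\C_e\notin\FD$ by Part 2. For either
choice of $K$, we have $\C_e\in K$ iff $e\in S$.
\end{proof}

The description remains optimal when noncomputable sentences are allowed.

\begin{cor}
\label{borel}
Neither $\CD$ nor $\FD$ is described by a $\Sigma_6$ sentence of
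$L_{\omega_1\omega}$. In the space of structures with universe $\omega$, each
of these classes is $\mathbf{\Pi}^0_6$ complete under continuous reductions.
\end{cor}

\begin{proof}
Let $K$ be one of the classes, and suppose that a $\Sigma_6$ sentence
$\varphi$ describes $K$, at least among infinite structures. Then $\varphi$ is
$Z$-computable $\Sigma_6$ for some set $Z$. Let $S$ be $\Pi^0_6(Z)$ and not
$\Sigma^0_6(Z)$. The construction above, with $U_n=W_n^Z$, gives uniformly
$Z$-computable infinite groups $\C_e$ such that $e\in S$ iff
$\C_e\models\varphi$. Then $S$ is $\Sigma^0_6(Z)$, a contradiction.

By a theorem of Vaught \cite{Vaught}, an isomorphism-invariant set of
structures is $\mathbf{\Sigma}^0_6$ iff it is defined by a $\Sigma_6$
sentence. So $K$ is $\mathbf{\Pi}^0_6$ and not $\mathbf{\Sigma}^0_6$. By
Wadge's theorem \cite[22.10]{Kechris}, any such subset of a zero-dimensional
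Polish space is $\mathbf{\Pi}^0_6$ complete.
\end{proof}

\section{Individual completely decomposable groups}

\subsection{Index sets and the isomorphism problem}

Theorem \ref{class} says nothing about the difficulty of comparing two groups
that are already known to be completely decomposable. It turns out that this
is just as hard as recognizing the class, even when one of the groups is
fixed.

\begin{thm}
\label{iso}
\mbox{}
\begin{enumerate}
\item Every computable member of $\CD$ has a computable $\Pi_6$ Scott
sentence.
\item There is a computable $\A\in\CD$ such that $I(\A)$ is $m$-complete
$\Pi^0_6$ within $\CD$.
\item $E(\CD)$ is $m$-complete $\Pi^0_6$ within $\CD$.
\end{enumerate}
\end{thm}

We begin by expressing Baer's invariants. Let $R$ be a subgroup of $\Q$
containing $1$. The statement ``$Q(x)=R$'' is expressed by the conjunction of
$x\neq0$ with the formulas
\[
(\exists y)\,(my=lx)\ \leftrightarrow\ l/m\in R\qquad(l\in\Z,\ m\geq1).
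\]
This is $\Pi_2$. If $R$ is c.e., we make it computable $\Pi_2$, uniformly in
an index for $R$, by using the sentences $\langle l/m\in R\rangle$. Let
$\mu_{R,k}$ be the sentence
\[
(\exists x_1,\ldots,x_k)\,\Bigl(\Dec(\ov x)\ \&\ \Loc(\ov x)\ \&\
\bigwedge_{1\leq i\leq k}Q(x_i)=R\Bigr).
\]
For c.e.\ $R$, this is computable $\Sigma_5$, again uniformly.

\begin{lem}
\label{mu}
If $G\in\CD$, then $G\models\mu_{R,k}$ iff $r_R(G)\geq k$.
\end{lem}

\begin{proof}
If a decomposition of $G$ has $k$ summands isomorphic to $R$, then the images
of $1$ in these summands witness $\mu_{R,k}$. Conversely, let $\ov a$ be a
witness. Then $[\ov a]\cong R^k$. By Part 3 of Lemma \ref{criterion},
$G=[\ov a]\oplus C$ for some $C$, and $C\in\CD$ by Theorem~\ref{bkk}. By
Theorem \ref{baer}, $r_R(G)\geq k$.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem \ref{iso}]
Let $H_e$ be the subgroup of $\Q$ generated by $1$ and the $e$th c.e.\ set of
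rationals. For computable $\A\in\CD$, let
\[
\Inv(\A)=\{(e,k):\A\models\mu_{H_e,k}\}.
\]
This set is $\Sigma^0_5$, uniformly in an index for $\A$. For nonzero
$a\in\A$, the group $Q(a)$ is c.e., so it is one of the $H_e$. Thus $\A$
satisfies
\[
\theta\ \ \&\ \ (\forall x)\Bigl(x=0\vee\bigvee_eQ(x)=H_e\Bigr)\ \ \&\ \
\bigwedge_{e,k}\bigl(\mu_{H_e,k}\leftrightarrow
\langle(e,k)\in\Inv(\A)\rangle\bigr).
\]
The second conjunct is computable $\Pi_4$. The third is a computable
conjunction of Boolean combinations of computable $\Sigma_5$ sentences. So the
whole sentence is equivalent to a computable $\Pi_6$ sentence. If $G$ is a
countable model, then $G\in\CD$, each rank $1$ summand of $G$ is isomorphic to
some $H_e$, and $r_{H_e}(G)=r_{H_e}(\A)$ for all $e$, by Lemma \ref{mu}. Hence
$G\cong\A$.
\end{proof}

The argument also shows that for computable $\A,\B\in\CD$,
\begin{equation}
\label{inv}
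\A\cong\B\ \text{ iff }\ \Inv(\A)=\Inv(\B).
\end{equation}

For the remaining parts, we code an arbitrary $\Sigma^0_5$ set into these
invariants. To stay inside $\CD$, we use only sets $J$ with at most one active
element. An active element produces summands that we cannot predict, and we
hide them in a group $D$ that already has infinitely many of each kind.

We work with an arbitrary scheme, since a second one will be needed later. Let
$M_{n,\varepsilon}$ be the $\Lambda$-submodule of $\Q$ generated by $1$ and
all $1/q(n,i,\varepsilon)$, for $i\in\omega$. Let
\[
D=\bigoplus\bigl\{(M_{n,0}\oplus M_{n,1})^{(\omega)}:
\omega-U_n\text{ is infinite}\bigr\}.
\]
For $X\subseteq\omega$, let
\[
\A_X=\bigoplus_{j\in X}\bigl(D\oplus\Lambda^{(\omega)}\bigr)[1/p_j]\ \oplus\
\bigoplus_{j\notin X}D[1/p_j].
\]
These groups are completely decomposable. They depend on the sets $U_n$, but
not on the sets $T_n$.

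\begin{lem}
\label{distinct}
$\A_X\cong\A_Y$ iff $X=Y$.
\end{lem}

\begin{proof}
Fix $j$, and let $R=\Lambda[1/p_j]$. By Theorem \ref{baer}, it is enough to
show that $r_R(\A_X)>0$ iff $j\in X$. The summands in the given decomposition
of $\A_X$ are the groups $\Lambda[1/p_l]$, for $l\in X$, and the groups
$M_{n,\varepsilon}[1/p_l]$, for $l\in\omega$ and $\omega-U_n$ infinite. If
$l\neq j$, then $\Lambda[1/p_l]\not\cong R$, since only $R$ is
$p_j$-divisible. In $M_{n,\varepsilon}[1/p_l]$, the element $1$ is divisible
by each of the infinitely many primes $q(n,i,\varepsilon)$ with $i\notin U_n$.
These primes are not units of the ring $R$, so a nonzero element of $R$ is
divisible by only finitely many of them. Hence
$M_{n,\varepsilon}[1/p_l]\not\cong R$.
\end{proof}

Let $m\geq2$ and $Z\subseteq\omega$. Call a scheme \emph{$(m,Z)$-universal} if
the sets $T_n$ and $U_n$ are uniformly c.e.\ in $Z$, and every $\Pi^0_m(Z)$
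set is reducible to the set of active numbers by a one-to-one computable
function. The standard scheme is $(3,\emptyset)$-universal. The next lemma is
the usual device of least witnesses.

\begin{lem}
\label{unique}
Suppose the scheme is $(m,Z)$-universal, and $B$ is $\Sigma^0_{m+1}(Z)$. There
is a uniformly c.e.\ sequence $(J_b)_{b\in\omega}$ of infinite sets such that
$J_b$ has exactly one active element if $b\in B$, and none if $b\notin B$.
\end{lem}

\begin{proof}
Take a $\Pi^0_m(Z)$ relation $P$ and a $\Pi^0_{m-1}(Z)$ relation $P'$ such
that
\[
b\in B\text{ iff }(\exists n)\,P(b,n),\qquad
\neg P(b,n)\text{ iff }(\exists u)\,P'(b,n,u).
\]
Say that a finite sequence $t=(u_0,\ldots,u_{n-1})$ is \emph{good for $b$} if
$P(b,n)$ holds and, for each $l<n$, $u_l$ is the least $u$ such that
$P'(b,l,u)$. This is a $\Pi^0_m(Z)$ condition. If $b\notin B$, no sequence is
good for $b$. If $b\in B$, exactly one is: its length must be the least $n$
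such that $P(b,n)$, and its entries are then determined. Take a one-to-one
computable $h$ such that $t$ is good for $b$ iff $h(b,t)$ is active, and let
$J_b=\{h(b,t):t\in\omega^{<\omega}\}$.
\end{proof}

\begin{lem}
\label{coding}
Suppose the scheme is $(m,Z)$-universal, and $D$ has a $Z$-computable copy. If
the sets $(X_e)_{e\in\omega}$ are uniformly $\Sigma^0_{m+2}(Z)$, then the
groups $\A_{X_e}$ have uniformly $Z$-computable copies.
\end{lem}

\begin{proof}
Take a $\Sigma^0_{m+1}(Z)$ set $B$ such that $j\in X_e$ iff $(e,j,k)\notin B$
for some $k$. Let the sets $J_{e,j,k}$ be as in Lemma \ref{unique}, and put
\[
\C_e=\bigoplus_{j\in\omega}
\Bigl(D\oplus\bigoplus_{k\in\omega}G_{J_{e,j,k}}\Bigr)[1/p_j].
\]
These groups have uniformly $Z$-computable copies.

We identify the summands using Part 1 of Proposition \ref{dichotomy}. If
$(e,j,k)\notin B$, then $G_{J_{e,j,k}}\cong\Lambda^{(\omega)}$. If
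$(e,j,k)\in B$, let $n$ be the active element of $J_{e,j,k}$. Since $L_n$ is
infinite, $T_n=\omega$ and $\omega-U_n$ is infinite. So
\[
G_{J_{e,j,k}}\cong G_{\{n\}}^{(\omega)}\cong(M_{n,0}\oplus M_{n,1})^{(\omega)},
\]
which is one of the summands in the definition of $D$. Adding countably many
such groups to $D$ does not change its isomorphism type. Therefore,
\[
D\oplus\bigoplus_kG_{J_{e,j,k}}\cong
\begin{cases}
D\oplus\Lambda^{(\omega)} & \text{if }j\in X_e,\\
D & \text{if }j\notin X_e.
\end{cases}
\]
It follows that $\C_e\cong\A_{X_e}$.
\end{proof}

In the standard scheme, the sum defining $D$ is taken over a complete
$\Pi^0_3$ set, so the hypothesis on $D$ needs an argument.

\begin{lem}
\label{pad}
For the standard scheme, $D$ has a computable copy.
\end{lem}

\begin{proof}
Here $D\cong\bigoplus\{G_{\{n\}}^{(\omega)}:n\text{ active}\}$. Apply Lemma
\ref{unique} to $B=\Cof$, the set of inactive numbers. If $n$ is active, then
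$J_n$ has no active element. If $n$ is inactive, then $J_n$ has exactly one.
In either case, $J_n\cup\{n\}$ has exactly one active element $n^*$, and
$n^*=n$ when $n$ is active. By Proposition \ref{dichotomy},
\[
\bigoplus_{n\in\omega}G_{J_n\cup\{n\}}\cong
\bigoplus_{n\in\omega}G_{\{n^*\}}^{(\omega)}\cong D.
\]
The group on the left has a computable copy.
\end{proof}

\begin{proof}[Proof of Parts 2 and 3 of Theorem \ref{iso}]
We use the standard scheme. By Lemmas \ref{coding} and \ref{pad}, $\A_\omega$
has a computable copy $\A$. By Part 1, $I(\A)$ is $\Pi^0_6$. Given a $\Pi^0_6$
set $S$, there are uniformly $\Sigma^0_5$ sets $X_e$ such that $e\in S$ iff
$X_e=\omega$. The same two lemmas give a uniformly computable sequence of
groups $\C_e\cong\A_{X_e}$. All of these are in $\CD$, and by Lemma
\ref{distinct},
\[
\C_e\cong\A\ \text{ iff }\ e\in S.
\]
This proves Part 2.

For Part 3, recall that $I(\CD)$ is $\Pi^0_6$. Equality of two $\Sigma^0_5$
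sets is a $\Pi^0_6$ condition on their indices, so by (\ref{inv}), $E(\CD)$ is
$\Pi^0_6$. The pairs $(\C_e,\A)$ give completeness.
\end{proof}

The proof also locates isomorphism among the arithmetical equivalence
relations.

\begin{cor}
Isomorphism on $I(\CD)$ and equality of $\Sigma^0_5$ sets are computably
bireducible. That is, in each direction there is a computable function on
indices that preserves both equivalence and inequivalence.
\end{cor}

\begin{proof}
In one direction, use $\A\mapsto\Inv(\A)$ and (\ref{inv}). In the other, apply
Lemmas \ref{distinct}, \ref{coding}, and \ref{pad} to the standard list of all
$\Sigma^0_5$ sets.
\end{proof}

\subsection{Noncomputable Scott sentences}

The group $\A$ in Theorem \ref{iso} has no computable $\Sigma_6$ Scott
sentence, since $I(\A)$ is not $\Sigma^0_6$. It does have a simpler
description that is not computable. A fixed group has only countably many pure
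subgroups of finite rank, so we can list the pairs that fail to split instead
of searching for complements.

\begin{thm}
\label{bold}
\mbox{}
\begin{enumerate}
\item Every member of $\CD$ has a $\Pi_5$ Scott sentence.
\item There is a computable $\B\in\CD$ with no $\Sigma_5$ Scott sentence.
\end{enumerate}
\end{thm}

\begin{proof}
For 1, fix $G\in\CD$. For $\ov a\in G^n$, let $\delta_{\ov a}(\ov x)$ be the
conjunction of all formulas true of $\ov a$ that have one of the forms
\[
\sum_ik_ix_i=0,\qquad(\exists y)\,my=\sum_ik_ix_i
\qquad(k_i\in\Z,\ m\geq1),
\]
or are negations of these. Then $\delta_{\ov a}$ is $\Pi_2$. A tuple $\ov c$
in any group satisfies $\delta_{\ov a}$ iff the map $\ov a\mapsto\ov c$
extends to an isomorphism from $[\ov a]$ onto $[\ov c]$. The group $G$
satisfies the $\Pi_4$ sentence
\[
\lambda=\bigwedge_n(\forall x_1,\ldots,x_n)
\bigvee_{\ov a\in G^n}\delta_{\ov a}(\ov x).
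\]

Let $\Loc^*(\ov x)$ be the conjunction of the formulas
$(\forall\ov y)\,\neg\delta_{\ov a,\ov b}(\ov x,\ov y)$, over all tuples
$\ov a,\ov b$ in $G$ such that $\ov a$ has the length of $\ov x$ and $[\ov a]$
is not a summand of $[\ov a,\ov b]$. This formula is $\Pi_3$. In a group
satisfying $\lambda$, each pair $\ov c,\ov d$ satisfies some
$\delta_{\ov a,\ov b}$. Whenever it does, $[\ov c]$ is a summand of
$[\ov c,\ov d]$ iff $[\ov a]$ is a summand of $[\ov a,\ov b]$. So in such a
group, $\Loc^*$ is equivalent to $\Loc$.

Replacing $\Loc$ by $\Loc^*$ turns $\theta$ into a $\Pi_5$ sentence
$\theta^*$, and $\mu_{R,k}$ into a $\Sigma_4$ sentence $\mu^*_{R,k}$. Take the
conjunction of $\lambda$, $\theta^*$, and those sentences $\mu^*_{Q(a),k}$ and
$\neg\mu^*_{Q(a),k}$ that are true in $G$, for $a\in G-\{0\}$ and
$k\in\omega$. The result is $\Pi_5$, and it is true in $G$. Let $H$ be a
countable model. Then $H\models\theta$, so $H\in\CD$. By $\lambda$, each rank
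$1$ summand of $H$ is isomorphic to some $Q(a)$. By Lemma \ref{mu},
$r_{Q(a)}(H)=r_{Q(a)}(G)$ for all nonzero $a\in G$. Hence $H\cong G$.

\medskip

For 2, given $Z\subseteq\omega$, consider the scheme
\[
T_n=\{i:W_n^Z\text{ has more than $i$ elements}\},\qquad U_n=\emptyset.
\]
Here $n$ is active iff $W_n^Z$ is infinite, so the scheme is
$(2,Z)$-universal. The groups $D$ and $\A_X$ depend only on the sets $U_n$, so
they are the same for all $Z$. We have $\Lambda=\Z$ and
$D=\bigoplus_n(M_{n,0}\oplus M_{n,1})^{(\omega)}$, so $D$ and $\A_\omega$ have
computable copies. Let $\B$ be a computable copy of $\A_\omega$.

Suppose $\B$ has a $\Sigma_5$ Scott sentence $\varphi$, and choose $Z$ so that
$\varphi$ is $Z$-computable $\Sigma_5$. Let $S$ be $\Pi^0_5(Z)$ and not
$\Sigma^0_5(Z)$. Take uniformly $\Sigma^0_4(Z)$ sets $X_e$ such that $e\in S$
iff $X_e=\omega$. By Lemma \ref{coding}, there are uniformly $Z$-computable
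groups $\C_e\cong\A_{X_e}$. By Lemma \ref{distinct}, $e\in S$ iff
$\C_e\models\varphi$. This makes $S$ a $\Sigma^0_5(Z)$ set, a contradiction.
\end{proof}

Theorems \ref{iso} and \ref{bold} together give the following.

\begin{cor}
There is a computable completely decomposable group that has a $\Pi_5$ Scott
sentence but no computable $\Sigma_6$ Scott sentence.
\end{cor}

\end{document}
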